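# Renaming with $t$ Crashes: When Are $n+t$ Names Necessary?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the renaming problem, $n$ asynchronous processes, at most $t$ of which may crash, have to choose distinct names from a small set. Attiya, Bar-Noy, Dolev, Peleg and Reischuk showed in 1990 that $n+t$ names suffice. We determine all pairs $(n,t)$ for which this is optimal: $n+t$ names are necessary if and only if $t\le\theta(n)$, for an explicit arithmetic function $\theta(n)\ge n-\log_2(n+1)$. In particular, in the message-passing model with $t<n/2$, where the problem was posed, the optimal number of names is exactly $n+t$.

We follow the strategy that Mabillard and Wagner developed for Tverberg-type problems. Renaming into $n+t-1$ names is a problem of critical dimension, with a single obstruction class. We show when this class vanishes, one prime at a time, and when its vanishing can be turned into an algorithm.

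## 1 Introduction

Let $1\le t<n$ be integers and put $g:=n-t$. Consider at most $n$ asynchronous processes with distinct identifiers from $[N]=\{1,\dots,N\}$. They communicate through a read/write memory or, equivalently, a snapshot memory. The behavior of a process depends only on its identifier and on what it reads.

An algorithm solves **$t$-resilient $M$-renaming** if the outputs are always distinct elements of $[M]$, and every nonfaulty process produces an output whenever at least $g$ processes are nonfaulty. Let $R(n,t)$ be the least $M$ for which such an algorithm exists for every $N$. The case $t=n-1$ is called **wait-free**.

### 1.1 The Namespace Problem

Renaming was introduced by Attiya et al. [1] for message-passing systems with $t<n/2$. They proved that $n+1$ names are necessary and that $n+t$ suffice. In shared memory, $R(n,t)\le n+t$ for all $t$, see [3].

**Problem 1.** For which $n$ and $t$ is $R(n,t)=n+t$?

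After the work of Herlihy and Shavit [14], the answer was believed to be "always". Castañeda and Rajsbaum [8] then discovered that in the wait-free case, equality holds if and only if $n$ is a prime power; see [2] for further wait-free bounds. For general $t$, Gafni [11] stated that $R(n,t)<n+t$ if and only if $R(t+1,t)<2t+1$. One direction of this gives $R(n,t)=n+t$ when $t+1$ is a prime power. We will see that the other direction does not hold in the model above.

For a prime $p$ and $n=\sum_i a_ip^i$ with $0\le a_i<p$, set
$$\sigma_p(n):=a_0+\sum_{i\ge1,\ a_i>0}(2a_i-1),\qquad \sigma(n):=\min_p\sigma_p(n).$$
Thus $\sigma(n)\le\sigma_2(n)\le\log_2(n+1)$, and for $n\geq 2$ we have $\sigma(n)=1$ exactly when $n$ is a prime power. Define
$$\theta(n):=\max\big(\{n-\sigma(n)\}\cup\{q\le n-2 : q\text{ a prime power}\}\big).$$

**Theorem 2.** *For $1\le t<n$, we have $R(n,t)=n+t$ if and only if $t\le\theta(n)$.*

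**Corollary 3.** *If $t\le n/2$ or $t\le n-\log_2(n+1)$, then $R(n,t)=n+t$. In the message-passing model with $t<n/2$, exactly $n+t$ names are needed.*

Indeed, $\sigma_2(n)\le\lceil n/2\rceil$, and shared memory can simulate message passing.

**Remarks.**

1. Since $R(n,t)$ is monotone in $t$, Theorem 2 also gives $R(n,\theta(n)+1)=n+\theta(n)$ whenever $\theta(n)+1<n$.
2. Outside the wait-free case, the first saving is $R(22,20)=41$.

### 1.2 A Criterion and Its Obstruction

Mabillard and Wagner [16] study maps without $r$-fold Tverberg points. A necessary condition for such a map is an equivariant map of configuration spaces, which in the critical dimension is governed by one obstruction class. They show that if the class vanishes, then finger moves and a Whitney trick turn an algebraic solution into a geometric one. Özaydin's prime-by-prime vanishing argument [17] thereby becomes an existence proof. We use this scheme, though not their theorems; the cancellation step is done here by the Hurewicz theorem.

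**The criterion.** We identify posets with their order complexes. Let $\mathcal C^k(S,M)$ be the poset of partial injections $y$ from $S$ to $[M]$ whose size $|y|$ is at least $k$. Let $P$ be the poset of sets $S\subseteq[N]$ with $g\le|S|\le n$. It has dimension $t$. Put $X_S:=\mathcal C^g(S,M)$ and $X:=\bigcup_{S\in P}X_S$. A map $P\to X$ is **carried** if every simplex with largest element $S$ is mapped into $X_S$.

**Proposition 4.** *Let $M\ge n+t-1$. Then $t$-resilient $M$-renaming with identifiers in $[N]$ is solvable if and only if there is a continuous carried map $f\colon P\to X$.*

This is a variant of the $t$-resilient computability theorems in [14, 18].

A carried map induces an $\mathfrak S_n$-equivariant map
$$F\colon\mathcal C^g([n],N)\to\mathcal C^g([n],M).\tag{1}$$
To define it, map a chain $x_0\subset\dots\subset x_k$ to its chain of images in $P$, apply $f$, and precompose with $x_k$. Note that $F$ sends each minimal element to a minimal element with the same domain.

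**Example.** Let $n$ be prime, $M=n+t-1$ and $N\ge n+t$. Send $y\in\mathcal C^g([n],M)$ to the vector whose $i$th entry is $1$ if $y(i)\le t$, is $-1$ if $y(i)>t$, and is $0$ if $y(i)$ is undefined. Extend linearly.

Every vector in the image attains its maximum at most $t$ times: either between $1$ and $t$ entries are positive, or none is and between $1$ and $t$ entries vanish. Subtract the $(t+1)$st largest entry, take the positive part, and normalize. This is an equivariant map to the $(t-1)$-skeleton of a simplex, on which $\mathbb Z/n$ acts freely. The source of (1) is $(t-1)$-connected by Lemma 8, so Dold's theorem [9] rules out $F$. Thus $R(7,5)=12$, although $R(6,5)\le10$ by [8]. This contradicts the equivalence stated in [11].

The general impossibility result is the following.

**Theorem 5.** *Let $M=n+t-1$ and let $N$ be large. There is no carried map $P\to X$ if*

- *(a) $\sigma(n)\le g$, or*
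- *(b) $t$ is a prime power and $g\ge2$.*

**The obstruction.** Let $M=n+t-1$. An **algebraic solution** is a carried, augmentation-preserving chain map $C_*(P;\mathbb Z)\to C_*(X;\mathbb Z)$. In Section 5 we define a class $\mathfrak o(n,t)$ that vanishes if and only if an algebraic solution exists. We write $\mathfrak o(n,t)=0$ if it vanishes for every $N$.

**Theorem 6 (Completeness).** *If $t\ge3$ and $\mathfrak o(n,t)=\mathfrak o(t,t-1)=0$, then there is a carried map $P\to X$.*

**Theorem 7 (Vanishing).** *If $\sigma(n)>g$, then $\mathfrak o(n,t)=0$.*

*Proof of Theorem 2.* Let $t\le\theta(n)$. Every prime power $q\le n$ satisfies $q-1\le n-\sigma(n)$, by Lemma 9(a). So either $t\le n-\sigma(n)$, or $t\le n-2$ is a prime power. Proposition 4 and Theorem 5 give $R(n,t)=n+t$.

Let $t>\theta(n)$, so that $\sigma(n)>g$. If $g=1$, then $n$ is not a prime power and we use [8]. If $g\ge2$, then $t$ is not a prime power, and $t>n/2$, so $t\ge6$ and $\sigma(t)>1$. Theorem 7 applies to both $(n,t)$ and $(t,t-1)$. Theorem 6 and Proposition 4 give $R(n,t)\le n+t-1$. ∎

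### 1.3 Open Problems

1. **The remaining values.** We do not determine $R(n,t)$ for $\theta(n)+2\le t\le n-1$. There are fewer than $\log_2n$ such $t$, and for them $n+\theta(n)\le R(n,t)\le n+t-1$.
2. **Complexity.** Our algorithms come from simplicial approximation. How many rounds do they need, for instance for $(n,t)=(22,20)$?

## 2 Preliminaries

### 2.1 Chessboard Complexes

The elements strictly above $y$ in $\mathcal C^0(S,M)$ form the face poset of a chessboard complex $\operatorname{lk}y$. It has $a=|S|-|y|$ rows and $a+e$ columns, where $e=M-|S|$. By Björner, Lovász, Vrećica and Živaljević [5],
$$\operatorname{lk}y\ \text{ is }\ (\min\{a,e+1\}-2)\text{-connected}.\tag{2}$$

**Lemma 8.** *For $M\ge|S|\ge k\ge1$, the poset $\mathcal C^k(S,M)$ is $h$-connected, where $h=\min\{|S|-k,\,M-|S|\}-1$.*

*Proof.* The cone $\mathcal C^0$ arises from $\mathcal C^k$ by successively coning off the links of all $y$ with $|y|<k$. These links are $h$-connected by (2), so $\pi_i$ does not change for $i\le h$. ∎

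### 2.2 Digit Sums

For $m=\sum a_ip^i$ let $\ell(m):=\sum_{i\ge0,\,a_i>0}(2a_i-1)$. Then $\sigma_p(m)\le\ell(m)=\sigma_p(pm)$, and
$$\ell(pm)=\ell(m),\qquad\ell(pm+1)=\ell(m)+1,\qquad\ell(m+1)\le\ell(m)+2.\tag{3}$$

**Lemma 9.**

- *(a) $\sigma_p(m+1)\le\sigma_p(m)+1$.*
- *(b) If $p\mid n$ and $0\le s\le n$, then $\sigma_p(n)\le\sigma_p(n-s)+\lceil s/2\rceil$.*

*Proof.* (a) Without a carry the increase is $1$. With a carry it is at most $2-(p-1)$.

(b) The increments of $\ell$ are at most $2$. For $p=2$ they are at most $1$, and for $p=3$ no two consecutive increments equal $2$. Hence $\ell(m+k)\le\ell(m)+\lceil kp/2\rceil$ for every $p$. With $k=\lceil s/p\rceil$ we get
$$\sigma_p(n)-\sigma_p(n-s)\le\lceil kp/2\rceil-(kp-s)\le\lceil s/2\rceil.\qquad∎$$

### 2.3 Tools from Representation Theory

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p$. The facts below are needed only in Section 6. See [10] and [15, II.4 and II.E], and [12, §2] for minimal complexes.

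For a reductive group, let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and induced modules. A module is **tilting** if it has both a $\Delta$-filtration and a $\nabla$-filtration. By its **factors** we mean those of either filtration.

- **(T1)** $\operatorname{Ext}^i(\Delta(\lambda),\nabla(\mu))$ is $\Bbbk$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. Both kinds of filtration are preserved by tensor products and by restriction to Levi subgroups. In a $\Delta$-filtration, higher weights may be put first.
- **(T2)** Tilting modules are self-dual under contravariant duality. Indecomposable polynomial tilting modules for $GL(U)$ are summands of tensor products of exterior powers of $U$.
- **(T3)** Every bounded complex is isomorphic in the derived category to a minimal complex of tilting modules. This is a summand of every other bounded tilting complex representing it. For a $\Delta$-filtered module $Z$, it is a coresolution $0\to Z\to H^0\to H^1\to\cdots$ with $H^0/Z$ again $\Delta$-filtered. Dually, $\nabla$-filtered modules have finite left resolutions by tilting modules.
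- **(T4)** A bounded complex $Z$ is built by extensions from those $\Delta(\lambda)[i]$ for which $\operatorname{Hom}(Z,\nabla(\lambda)[i])\ne0$.

## 3 The Criterion for Renaming

In this section we prove Proposition 4.

### 3.1 From an Algorithm to a Map

Let $B$ be the $(n-1)$-skeleton of the simplex on $[N]$, and let $\mathrm{Ch}^rB$ be its $r$th standard chromatic subdivision [13]. The vertices of $\mathrm{Ch}^rB$ are the states of processes after $r$ rounds of iterated immediate snapshot, and its simplices are the sets of compatible states. For $s\le r$, the carrier in $\mathrm{Ch}^sB$ of such a vertex consists of the round-$s$ states it has heard of. The mesh tends to zero.

We use the simulation of Bouzid, Gafni and Kuznetsov [7], which refines [6]. It runs a snapshot-memory algorithm in the iterated model, and every run yields a legal execution. Moreover, suppose that the processes of a set $A$ eventually hear only from each other, and that each hears from each, directly or indirectly, infinitely often. Then all of them are nonfaulty in the simulated execution.

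Map each $S\in P$ to a point in the interior of the face $S$ of $B$, and extend linearly. An open simplex of $P$ with largest element $S$ has dimension at most $|S|-g$. It is mapped into the open face $S$, which has dimension $|S|-1$. Choose the points generically, in order of increasing $|S|$. Then the image of $P$ misses the $(g-2)$-skeleton of $\mathrm{Ch}^rB$ for every $r$.

Let $z$ be a point of the image, lying in the open face $S$, and let $\tau_r$ be its carrier in $\mathrm{Ch}^rB$. A nested sequence of facets of the $\mathrm{Ch}^rS$ containing $z$ defines a run. The identifier sets of the $\tau_r$ decrease, so they stabilize at a set $A$ with $|A|\ge g$. From then on, the processes of $A$ hear only from each other. The vertices of $\tau_r$ converge to $z$, so for each $s$ they eventually lie in the interior of $\tau_s$. Hence all processes of $A$ are nonfaulty, and for some $r$ all vertices of $\tau_r$ have decided. Their outputs form an element $y_z\in X_S$. Let $U_z$ be the open star of this $\tau_r$.

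Subdivide $P$ so finely that the closed star of each vertex $w$ is mapped into some $U_{z(w)}$. For a simplex $\rho$ of the subdivision, put $y(\rho):=\bigcup_{w\in\rho}y_{z(w)}$. All these outputs occur in the run defined by an interior point of $\rho$. So $y(\rho)\in X_S$, where $S$ is the open face containing that point. The map $\rho\mapsto y(\rho)$ preserves order, and it is the required carried map.

### 3.2 From a Map to an Algorithm

Given a carried map, process $i$ proceeds in three steps. The last one adapts the classical algorithm of [1, 3].

1. Write $i$, and take snapshots until one contains at least $g$ identifiers. The sets obtained by the processes are nested, so they span a simplex of $P$.
2. Run wait-free barycentric agreement on $P$, and apply a simplicial approximation of $f$ (the colorless computability theorem [13]). This gives elements $y_i\in X$ that form a chain and whose domains consist of participants.
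3. Write $y_i$, and repeat the following. Take a snapshot, and let $\kappa$ be the least $y_j$ in it.
   - If you have a proposal that differs from all other proposals in the snapshot, output it.
   - Otherwise, if $i\in\operatorname{dom}\kappa$, write the proposal $\kappa(i)$.
   - Otherwise, let $\rho$ be the rank of $i$ among the processes in the snapshot outside $\operatorname{dom}\kappa$. Propose the $\rho$th name that is neither in the range of $\kappa$ nor proposed by another process.

Outputs are distinct, because of two deciding processes, the one with the later snapshot sees the final proposal of the other.

Consider a snapshot with least element $\kappa$. Every proposal in it was computed from some $\kappa'\supseteq\kappa$. So a process $j\in\operatorname{dom}\kappa$ proposes only $\kappa(j)$, and nobody else proposes that name. At most $k:=n-|\kappa|\le t$ participants lie outside $\operatorname{dom}\kappa$, and each of them has at least $M-|\kappa|-(k-1)\ge t$ names available. Thus the $\rho$th name exists.

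Suppose that some processes loop forever. Eventually $\kappa$ and all ranks are constant. The looping processes lie outside $\operatorname{dom}\kappa$; let $i$ be the one of least rank $\rho$. Let $Z$ be the set of names that are outside the range of $\kappa$ and are not final proposals of stopped processes. Eventually all other looping processes avoid the first $\rho$ elements of $Z$. Then $i$ proposes the $\rho$th element and outputs it, a contradiction. ∎

## 4 Nonexistence of Carried Maps

We prove Theorem 5 in three steps.

- In 4.1 we represent the cohomology of the additive group by translation-invariant differential forms.
- In 4.2 we interpret chains on $\mathcal C^g([n],M)$ as forms. With $n+t-1$ names, the form of every $t$-chain vanishes.
- In 4.3 we conclude that the map (1) would kill a nonzero cohomology class.

### 4.1 The Additive Group

Scaling grades $H^*(\mathbb G_a;\Bbbk)$ by weight. The ring is described in [15, I.4.27]. For $p=2$ it is polynomial on classes $\xi_i$ ($i\ge0$) of degree $1$ and weight $2^i$. For odd $p$ it is free graded-commutative on classes $\xi_i$ ($i\ge0$) of degree $1$ and $\eta_i$ ($i\ge1$) of degree $2$, both of weight $p^i$. If $m=\sum_{i\ge1}a_ip^i$, the product $\prod_{a_i>0}\xi_i\eta_i^{a_i-1}$ shows that
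$$H^{\sigma_p(m)}(\mathbb G_a;\Bbbk)\ne0\ \text{ in weight }m.\tag{4}$$

Let $\mathcal F=\Bbbk\langle x,dx\rangle$ be the free differential graded algebra, with $\mathbb G_a$ translating $x$ and with weight equal to word length. It is a resolution of $\Bbbk$. We have $\mathcal F^j\cong\Bbbk[x_0,\dots,x_j]$ with the diagonal translation action, which is an injective module. So $\mathcal F^{\mathbb G_a}$ computes $H^*(\mathbb G_a;\Bbbk)$.

Let $\Omega$ be the span of those monomials in graded-commuting variables $z_a,dz_a$ ($a\in\mathbb N$) that use each index at most once. With $\mathbb G_a$ translating all $z_a$ simultaneously, this too is a resolution of $\Bbbk$.

There are linear combinations $\mu_k$ of injective words of length $k$ over $\mathbb N$ such that $\mu_0=1$ and deleting any one position turns $\mu_k$ into $\mu_{k-1}$. To construct $\mu_k$, take unused letters $b_1,\dots,b_k$ and set
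$$\mu_k:=\sum_{\emptyset\ne J\subseteq[k]}(-1)^{|J|-1}\big(b_i\text{ in each position }i\in J,\ \ \mu_{k-|J|}\text{ in the other positions}\big).$$
On deleting position $i$, all terms cancel in pairs except the one with $J=\{i\}$.

Define $\varphi\colon\mathcal F\to\Omega$ on words by
$$\varphi(u_1\cdots u_k):=\sum_a\mu_k(a)\,u_1(a_1)\cdots u_k(a_k),\qquad x(a):=z_a,\quad dx(a):=dz_a.$$
This is a chain map, and it is equivariant by the deletion property. Since $\mathcal F$ is an injective resolution, $\varphi$ has an equivariant left homotopy inverse. Hence
$$\varphi\colon H^*(\mathcal F^{\mathbb G_a})\to H^*(\Omega^{\mathbb G_a})\ \text{ is injective}.\tag{5}$$

### 4.2 Chains as Forms

Take graded-commuting variables $z_{ia},dz_{ia}$ for rows $i\in[n]$ and names $a\in[M]$, allowing $M=\infty$. Consider the span of the monomials that use each row exactly once and each name at most once. Let $D_k(n,M)$ consist of the $(n-k)$-forms in this span that are killed by all the operators $\partial_i:=\sum_a\partial/\partial z_{ia}$.

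The exterior derivative makes $D(n,M)$ a chain complex, on which $\mathfrak S_n$ acts by permuting rows. It is augmented over the sign representation by $dz_{1a_1}\cdots dz_{na_n}\mapsto1$. In this section, chains of spaces have coefficients in $\Bbbk$ twisted by the sign.

Write $\omega\in D_k$ as $\sum_{|y|=n-k}\omega_y\,dz_y$, with the factors of $dz_y$ in row order. The conditions $\partial_i\omega=0$ say that each $\omega_y$ is a top-dimensional cycle of $\operatorname{lk}y$. Thus $D$ is a Whitney homology complex in the sense of [4].

**Lemma 10.** *If $k<n$ and $M\ge n+k-1$, there is an equivariant augmented quasi-isomorphism $\iota\colon D_{\le k}(n,M)\to C_*(\mathcal C^{n-k}([n],M))$.*

*Proof.* Send $\omega_y\,dz_y$ to the cone with apex $y$ over the subdivided cycle $\omega_y$. Explicitly, a saturated chain $y\subset\dots\subset y'$ with $|y'|=n$ gets the coefficient of the monomial $y'\setminus y$ in $\omega_y$, multiplied by a sign. If the chain adds $v_1,\dots,v_j$ in this order, the sign is the augmentation of $dz_{v_j}\cdots dz_{v_1}dz_y$.

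In the boundary, omitting $y$ gives $\iota(d\omega)$. Terms omitting a middle element cancel in pairs, and terms omitting $y'$ cancel because $\partial_i\omega=0$. So $\iota$ is a chain map.

Now filter by $|y|$. By (2), the links that occur have reduced homology only in their top degree. Hence $\iota$ is a quasi-isomorphism on each quotient. ∎

Call $\omega$ **degenerate** if it vanishes under the substitution $z_{ia}\mapsto z_a$, with the $dz_{ia}$ unchanged. Substituting also $dz_{ia}\mapsto dz_a$ gives an $\mathfrak S_n$-invariant chain map
$$\operatorname{sp}\colon D(n,M)\to\Omega^{\mathbb G_a}$$
that kills degenerate elements.

**Lemma 11.** *Every element of $D_t(n,n+t-1)$ is degenerate.*

*Proof.* Each $\omega_y$ becomes a translation-invariant, squarefree, homogeneous polynomial $w$ of degree $t$ in $2t-1$ variables. For a $t$-set $A$ of variables, the coefficient of $z^A$ is
$$w(\mathbf 1_A)=w(\mathbf 1_A-\mathbf 1)=\pm w(\mathbf 1_{A^c}).$$
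This is zero because $|A^c|<t$. ∎

**Lemma 12.** *The augmented complex $D(n,\infty)$ is exact. Every degenerate cycle of positive degree bounds a degenerate element.*

*Proof.* Given a cycle, choose distinct names $b_1,\dots,b_n$ that it does not use. Let $\pi_i$ replace the name in row $i$ by $b_i$. Let $h_i$ be the odd derivation with $dz_{ia}\mapsto z_{ia}-z_{ib_i}$ that kills all other variables. Then $dh_i+h_id=1-\pi_i$. So $h:=\sum_ih_i\pi_{i-1}\cdots\pi_1$ satisfies
$$dh+hd=1-\pi_n\cdots\pi_1.$$
On $D$, the map $\pi_i$ kills the part in which row $i$ carries no differential, since $\partial_i=0$. Thus $\pi_n\cdots\pi_1$ factors through the augmentation, which proves exactness. The same description shows that $\pi_i$ preserves degeneracy, and so does $h_i$. ∎

### 4.3 Proof of Theorem 5

We use an algebraic form of the Fox–Neuwirth complex. Its sign-twisted homology also underlies Vassiliev's digit-sum bounds for the complexity of root finding [19].

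Take the free associative algebra on odd generators $[w]$, one for each nonempty word $w$ in the letters $1,\dots,m$. Set $d[w]:=\sum[u][v]$, summing over ordered splittings of $w$ into two nonempty complementary subwords. Let $K=K(m)$ be the part that uses each letter exactly once, with $K_k$ spanned by the products of $m-k$ generators. It is a complex of free $\Bbbk\mathfrak S_m$-modules in degrees $0,\dots,m-1$, augmented by the sign.

**Lemma 13.** *Let $\alpha\colon K\to D(m,\infty)$ be an equivariant augmented chain map. The homology of the coinvariants $K_{\mathfrak S_m}$ in degree $k$ is the weight-$m$ part of $H^{m-k}(\mathbb G_a;\Bbbk)$, and $\operatorname{sp}\circ\,\alpha$ is injective on it.*

*Proof.* Define an algebra map $\delta$ into $\Bbbk\langle x_i,dx_i\rangle$ by
$$\delta[i_1\cdots i_k]:=\operatorname{ad}(x_{i_1})\cdots\operatorname{ad}(x_{i_{k-1}})(dx_{i_k}).$$
Since $d$ and the $\operatorname{ad}(x_i)$ are derivations, $d\delta[w]$ is the sum of the anticommutators of $\delta[u]$ and $\delta[v]$ over the splittings in which $v$ contains the last letter. So $\delta$ is a chain map.

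Setting all $x_i=x$, the basis of $K_{\mathfrak S_m}$ goes to the products $\prod_i(x_{i-1}-x_i)^{k_i-1}$ with $\sum k_i=m$. These form a basis of the weight-$m$ part of $\mathcal F^{\mathbb G_a}$. This proves the first claim.

Now assign names to the positions of a word by $\mu_m$, as in the definition of $\varphi$, but with $x_i(a)=z_{ia}$. The derivation $x_i\mapsto1$ corresponds to $\partial_i$ and kills the image of $\delta$. We obtain an equivariant augmented chain map $\beta\colon K\to D(m,\infty)$ with $\operatorname{sp}\circ\,\beta=\varphi\circ\delta$ on coinvariants. By Lemma 12, $\alpha$ and $\beta$ are equivariantly homotopic, so (5) applies. ∎

Suppose now that a carried map exists, and let $F$ be the map (1).

*Proof of Theorem 5(a).* Choose $p$ with $\sigma_p(n)\le g$. Let $m=n-a_0$, where $a_0$ is the last base-$p$ digit of $n$. Then
$$k:=m-\sigma_p(m)=n-\sigma_p(n)\ge t.$$
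By Lemma 8, there is an $\mathfrak S_m$-equivariant augmented chain map $K_{\le t}\to C_*(\mathcal C^g([n],N))$. Compose it with $F$ and lift it through $\iota$, up to homotopy. This gives a map $K_{\le t}\to D(n,M)$, which is degenerate in degree $t$ by Lemma 11.

Next we forget the rows $i>m$. Set $z_{ia}=0$, replace every $dz_{ia}$ by one odd symbol $\vartheta_i$, and take the coefficient of $\vartheta_{m+1}\cdots\vartheta_n$. This is a chain map $D(n,M)\to D(m,M)$ because $\partial_i=0$, and it preserves degeneracy.

By Lemma 12 and freeness, the composite extends to an equivariant chain map $\alpha\colon K\to D(m,\infty)$ that is degenerate in all degrees $\ge t$. So $\operatorname{sp}\circ\,\alpha$ vanishes in degree $k$. This contradicts Lemma 13 and (4). ∎

*Proof of Theorem 5(b).* Let $t$ be a power of $p$. If $p=2$, then $\sigma_2(n)\le1+\sigma_2(g)\le g$, and (a) applies. So let $p$ be odd and put $K=K(t)$.

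A partial injection $x$ with domain $\{t+1,\dots,n\}$ is fixed by $\mathfrak S_t$. Let $\kappa_x$ be the chain map on $K$ given by the augmentation followed by the inclusion of the vertex $x$. Let $\tilde x$ be $x$ with its last two values exchanged.

Take such an $x$ with values in $[N]$. Since $K$ has dimension $t-1$, Lemma 8 shows that $\kappa_x$ and $\kappa_{\tilde x}$ are equivariantly homotopic. With $y:=F(x)$ we have $F(\tilde x)=\tilde y$, so $\kappa_y\simeq\kappa_{\tilde y}$ in $C_*(\mathcal C^g([n],M))$.

There are $2t-1$ names outside the range of $y$. By Lemmas 8 and 10, there is an equivariant augmented chain map $\gamma\colon K\to D(t,2t-1)$ using these names. The map $\iota(\gamma\,dz_y)$ takes values in the cone $\{y'\supseteq y\}$, so it is homotopic to $\kappa_y$. The same holds for $\tilde y$. Therefore
$$\gamma\,dz_y\simeq\gamma\,dz_{\tilde y}\quad\text{in }D_{\le t}(n,M).$$

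Let $c\in(K_{t-1})_{\mathfrak S_t}$ be a cycle representing the class $\xi_i$ of weight $t$. Since $\operatorname{sp}$ vanishes on $D_t(n,M)$, the homotopy gives
$$\operatorname{sp}(\gamma c)\operatorname{sp}(dz_y)=\operatorname{sp}(\gamma c)\operatorname{sp}(dz_{\tilde y})=-\operatorname{sp}(\gamma c)\operatorname{sp}(dz_y).$$
The two factors involve disjoint sets of names, and $p$ is odd. Hence $\operatorname{sp}(\gamma c)=0$, contrary to Lemma 13. ∎

## 5 Completeness of the Obstruction

In this section $M=n+t-1$, and chains have integer coefficients.

### 5.1 The Obstruction Class

Let $\mathcal H$ be the complex of carried graded homomorphisms $C_*(P)\to C_*(X)$. The augmentation maps $\mathcal H$ onto the cochain complex of $P$. Call the kernel $\widetilde{\mathcal H}$, and let
$$\mathfrak o(n,t)\in H_{-1}(\widetilde{\mathcal H})$$
be the image of $1\in H^0(P)$ under the connecting homomorphism. It vanishes if and only if there is an algebraic solution. By construction, it is fixed by the group $\mathfrak S_M$ that permutes the names.

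By Lemma 8,
$$X_S\text{ is }(|S|-g-1)\text{-connected if }|S|<n,\text{ and }(t-2)\text{-connected if }|S|=n.\tag{6}$$
Filter $\widetilde{\mathcal H}$ by the dimension of simplices of $P$. A $k$-simplex with largest element $S$ contributes $\widetilde H_{k-1}(X_S)$ in degree $-1$, and by (6) this is zero unless $k=t$. So $H_{-1}(\widetilde{\mathcal H})$ is a subquotient of a finite sum of copies of the $\mathfrak S_M$-module
$$W:=\widetilde H_{t-1}(\mathcal C^g([n],M);\mathbb Z).$$

### 5.2 Finger Moves

An algebraic solution assigns to a vertex of $P$ an integer combination of vertices of $X$. A continuous map needs a single vertex.

**Lemma 14.** *Under the hypotheses of Theorem 6, there is an algebraic solution that maps vertices to vertices.*

*Proof.* Start with any algebraic solution $\psi$. If $|S|>g$, then $X_S$ is connected. So $\psi(S)$ can be made a vertex by a chain homotopy supported on $S$.

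Let $|T|=g$. Any two elements of $X_T$ are joined by a sequence of changes of one name. It therefore suffices to show that we can add $x'-x$ to $\psi(T)$, without changing $\psi$ at other vertices, whenever $x,x'\in X_T$ differ in one name.

There are $M-g-1=2t-2$ names used by neither $x$ nor $x'$. Via $S\mapsto S\setminus T$, the poset $P_{>T}$ is the input poset for the parameters $(t,t-1)$. Since $\mathfrak o(t,t-1)=0$, it has an algebraic solution $\rho$ using these names.

For a nonempty partial injection $w$ with these names and with domain disjoint from $T$, we have
$$x\subseteq x\cup w\supseteq(x\cap x')\cup w\subseteq x'\cup w\supseteq x'.$$
All five terms have size at least $g$ and depend monotonically on $w$. Compose the resulting order homotopies with $\rho$. This gives a carried chain homotopy $h$ on $P_{>T}$ from the constant map $x$ to the constant map $x'$.

Now add $x'-x$ to $\psi(T)$, and add $-h(\tau)$ to $\psi(T*\tau)$ for each simplex $\tau$ of $P_{>T}$. The result is again an algebraic solution. ∎

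### 5.3 Proof of Theorem 6

Let $\psi$ be as in Lemma 14. We construct a cellular carried map $f$ skeleton by skeleton, inducing $\psi$ in dimensions below $t$. On vertices, take $f=\psi$.

Consider a $k$-simplex $\tau$ with largest element $S$, where $1\le k<t$. By (6), the $k$-skeleton of $X_S$ is $(k-1)$-connected. So $f$ extends over $\tau$ within this skeleton. The chain $\psi(\tau)-f_\#(\tau)$ is a cycle, and by the Hurewicz theorem it is represented by a sphere in the skeleton. Adding this sphere to $f|_\tau$ makes $f_\#(\tau)=\psi(\tau)$.

For $k=t$, the sphere $f|_{\partial\tau}$ bounds the chain $\psi(\tau)$ in $X_S$. Since $X_S$ is $(t-2)$-connected and $t\ge3$, this sphere is nullhomotopic. So $f$ extends over $\tau$. ∎

## 6 Vanishing of the Obstruction

The obstruction is fixed by $\mathfrak S_M$. We show that, at every prime, the module $W$ has no trivial composition factor.

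Let $E$ be a $\Bbbk$-vector space of dimension at least $M+2$, and let $G=GL(E)$. Let $\varepsilon\in\Bbbk\mathfrak S_M$ be a primitive idempotent that acts as $1$ on the trivial module. Since $\operatorname{End}_G(E^{\otimes M})=\Bbbk\mathfrak S_M$, the summand $\varepsilon E^{\otimes M}$ is the indecomposable tilting module $T(M)$ of highest weight $(M)$.

**Proposition 15.** *Suppose that $n\le2e$ and $n-e\le\sigma_p(n)$. Then every factor $\nu$ of $T(n+e)$ has $\nu_2\le e$.*

### 6.1 Proof of Theorem 7 Using Proposition 15

Put $e=t-1$. The hypothesis $\sigma(n)>g$ gives $n-e\le\sigma_p(n)$ for all $p$. It also gives $n\ge2^{g+1}-1$. By Lemma 9(a) it gives $\sigma(t+1)\ge2$, so $t\ge5$. Together these imply $t\ge g+2$, that is, $n\le2e$. Thus Proposition 15 applies at every prime.

Write $E=\Bbbk e_0\oplus U$, where $U$ has basis $e_1,e_2,\dots$. For a polynomial $G$-module $Z$ of degree $M$ and $J\subseteq[n]$, let $Z_J$ be the weight space of the monomial $e_0^{M-|J|}\prod_{i\in J}e_i$. For $I\subseteq[n]$, the commuting operators $e_i\mapsto e_0$ define a Koszul complex
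$$\operatorname{Kos}_I(Z):=\bigoplus_{I\subseteq J\subseteq[n]}Z_J,$$
which is an exact functor of $Z$. For $Z=E^{\otimes M}$, it is the sum of the augmented chain complexes of $\operatorname{lk}y$ over all $y$ with domain $I$.

Let $\nu_2\le e$ and $\bar\nu=(\nu_2,\nu_3,\dots)$. Restriction to the big cell embeds $\nabla(\nu)$ into $\operatorname{Sym}(U)\otimes\nabla_U(\bar\nu)$, and our operators act as partial derivatives on the first factor.

By the branching and Pieri rules, the cokernel has character $\sum s_\lambda$, summed over $\lambda$ with $\lambda_1>\nu_1$ and $\nu_2\ge\lambda_2\ge\nu_3\ge\cdots$. These $\lambda$ have size at least $M-\nu_2+1>n$. So $\operatorname{Kos}_I(\nabla(\nu))$ may be computed in $\operatorname{Sym}(U)\otimes\nabla_U(\bar\nu)$. There it splits according to the weight $J'$ of the second factor, and each piece is indexed by the interval $I\cup J'\subseteq J\subseteq[n]$. Such a piece is exact unless it is concentrated at $J=[n]$.

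Hence $\operatorname{Kos}_I(T(M))$ has homology only in the top degree. In other words, $\varepsilon$ kills the reduced homology of $\bigoplus_{\operatorname{dom}y=I}\operatorname{lk}y$ below the top degree.

By the coning process in Lemma 8, the module $W\otimes\Bbbk=\widetilde H_{t-1}(\mathcal C^g([n],M);\Bbbk)$ is filtered by subquotients of $\bigoplus_{|y|=k}\widetilde H_{t-1}(\operatorname{lk}y;\Bbbk)$ with $k<g$. These links have dimension at least $t$. So $\varepsilon$ kills $W\otimes\Bbbk$, and $W/pW$ has no trivial composition factor.

Suppose that $\mathfrak o(n,t)\ne0$. It generates a trivial submodule, which has a quotient $\mathbb Z/p$ for some $p$. By the Artin–Rees lemma, this quotient is a subquotient of a sum of copies of $W/p^aW$ for large $a$. But every composition factor of $W/p^aW$ occurs in $W/pW$, a contradiction. ∎

### 6.2 Two Lemmas

For $SL_2$ and $v\ge1$, let $\Delta_v$ denote the Weyl module of dimension $v$.

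**Lemma 16.** *The module $\Delta_v$ has a tilting coresolution with the following property. If $\Delta_z$ is a factor of its term of degree $i$, then there is an integer $m$ with*
$$v-z<2m\le v+z\qquad\text{and}\qquad\ell(m)\le i+1.$$

*Proof.* For $0\le a<p$, let $\Theta_aZ$ be the Frobenius twist of $Z$ tensored with the indecomposable tilting module of highest weight $p-1+a$. This exact functor preserves tilting modules [10], and hence $\Delta$-filtered modules. Comparing characters, $\Theta_0\Delta_b=\Delta_{bp}$. For $a>0$ there is an exact sequence
$$0\to\Delta_{bp+a}\to\Theta_a\Delta_b\to\Delta_{bp-a}\to0.$$

We use induction on $v=bp+a$. All factors in the construction satisfy $z\equiv v\pmod2$. If $a=0$, apply $\Theta_0$ to the coresolution of $\Delta_b$, and multiply $m$ by $p$.

If $a>0$, put $a_k=a$ for even $k$ and $a_k=p-a$ for odd $k$. Splicing gives an exact sequence
$$0\to\Delta_v\to\Theta_{a_0}\Delta_b\to\Theta_{a_1}\Delta_{b-1}\to\dots\to\Theta_{a_{b-1}}\Delta_1\to\Delta_{a_b}\to0.$$
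Replace each $\Delta_{b-k}$ by its coresolution and take iterated cones. The last module is tilting and lies in degree $b$. For it, take $m=pb/2+1$ if $b$ is even and $m=p(b+1)/2$ if $b$ is odd.

Every other factor has $z=z'p\pm a_k$ and lies in degree $k+i'$, where $\Delta_{z'}$ occurs in degree $i'$ for $\Delta_{b-k}$. By induction and parity, there is $m'$ with $\ell(m')\le i'+1$ and
$$b-k-z'+2\le2m'\le b-k+z'.$$
If $k$ is even, take $m=p(m'+k/2)$. Then
$$v-z<(b-z'+2)p\le2m\le(b+z')p\le v+z.$$
If $k$ is odd, take $m=p(m'+(k-1)/2)+1$. Then
$$v-z\le(b-z'+1)p<2m\le(b+z'-1)p+2\le v+z.$$
In both cases $\ell(m)\le i'+k+1$ by (3). ∎

Let $B^-\subset G$ be the negative Borel subgroup.

**Lemma 17.** *Let $Y$ be a $\Delta$-filtered $G$-module. Let $\lambda=(\lambda_1,\lambda_2,\kappa)$, where $\kappa$ is a partition of $j\le M$, $\lambda_1\ge j$, and $-j\le\lambda_2\le j-2$. Then $\operatorname{Ext}^i_{B^-}(Y,\lambda)=0$ for $2i>j-\lambda_2$.*

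*Proof.* Let $E'\supset U$ be spanned by the basis vectors of $E$ other than the first one, respectively the first two. Let $P'\subset GL(E')$ be the stabilizer of $U$, and let $\chi=E'/U$. For a $P'$-module $Z$, let $h(Z)$ be the supremum of all $i$ such that $\operatorname{Ext}^i_{P'}(\Delta_{E'}(\pi),Z)\ne0$ for some $\pi$.

We claim that if $Z$ is a $\nabla$-filtered polynomial $GL(U)$-module of degree $j$, and $b\ge-\dim U$, then
$$h(\chi^b\otimes Z)\le\max\{0,(j-b)/2\}.$$
For $j=0$ this follows from the cohomology of line bundles on projective space. For $b\ge j-1$ it follows from Kempf vanishing, together with the vanishing of all cohomology for a weight that pairs to $-1$ with a simple coroot.

Otherwise use induction on $j$. By (T2) and (T3), we may assume that $Z=\Lambda^aU\otimes Z'$ with $a\ge1$ and $Z'$ tilting. Tensor the sequence
$$0\to\Lambda^aU\to\Lambda^aE'\to\Lambda^{a-1}U\otimes\chi\to0$$
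with $\chi^b\otimes Z'$. Tensoring with the tilting module $\Lambda^aE'$ does not increase $h$, so the middle term has $h\le(j-b)/2$. The last term has $h\le(j-b-2)/2$. This proves the claim.

Now induce $\lambda$ in two stages, first to the parabolic subgroup with Levi factor $GL_1\times GL(E')$. By the claim and the dual of (T4), the result is built from modules $\lambda_1\otimes\nabla_{E'}(\pi)$ in cohomological degrees at most $(j-\lambda_2)/2$. Strong linkage [15, II.6] gives $\pi_1\le j\le\lambda_1$. By Kempf vanishing, each of these modules induces to $\nabla(\lambda_1,\pi)$. The lemma follows from (T1). ∎

### 6.3 Proof of Proposition 15

**Reduction to $p\mid n$.** Fix $e$. Suppose that the conclusion holds for $n'$, and that $n'\not\equiv-1\pmod p$. Put $M'=n'+e$.

The module $T(M'+1)$ is a summand of $T(M')\otimes E$. So a factor with $\nu_2>e$ would arise from a factor of $T(M')$ by adding the box $(2,e+1)$. All factors of $T(M')$ have the same multiset of box residues modulo $p$ as $(M')$, since they lie in one block. The same holds for $T(M'+1)$ and $(M'+1)$. Hence $e-1\equiv M'$, that is, $n'\equiv-1$, which we excluded. So the conclusion holds for $n'+1$.

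The hypotheses are preserved when the last base-$p$ digit of $n$ is replaced by zero. We may therefore assume that $p\mid n$. Put $c=n-e$ and $M=n+e$. If $c\le1$, then $M\le2e+1$ and there is nothing to prove. So let $c\ge2$.

**Levels.** Write $E=V\oplus U$ with $\dim V=2$, and let $L=GL(V)\times GL(U)$. Let $T=T(M)$, and let $T_j$ be its part of degree $j$ in $U$. This is a tilting $L$-module. The **level** of $\nu$ is $\nu_3+\nu_4+\cdots$. If $\nu$ has level $j$, then $\Delta(\nu)$ vanishes in degrees below $j$. It is generated by its degree-$j$ part, which is $\Delta_L(\nu)$.

A factor with $\nu_2>e$ and level $j$ has $\nu_1-\nu_2+1\le c-1-j$. It therefore suffices to prove the following for $0\le j\le c-2$:

> $(*_j)$ As an $SL(V)$-module, $T_j$ has no factor $\Delta_z$ with $z\le c-1-j$.

We use induction on $j$. Let $Y\subseteq T$ be the $\Delta$-filtered submodule formed by the factors of level less than $j$.

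**Step 1: $T_j$ is controlled by $Y_j$.** By self-duality, the contravariant dual $Y'$ of $T/Y$ is a submodule of $T$. The restriction
$$\operatorname{Hom}_G(T/Y,Y')\to\operatorname{Hom}_L(T_j/Y_j,Y'_j)\tag{7}$$
is onto. Indeed, let $Q\subseteq T/Y$ be formed by the factors of level $j$, and let $Q'$ be the dual quotient of $Y'$. By (T1), the left side of (7) maps onto $\operatorname{Hom}_G(Q,Q')$. This space injects into the right side, because $Q_j$ generates $Q$. By (T1), the two have the same dimension.

For $j=0$, it follows that $\operatorname{End}_L(T_0)$ is local. So $T_0$ is the indecomposable tilting module of highest weight $M$.

For $j\ge1$, let $H$ be the first term of the minimal tilting coresolution of the $L$-module $Y_j$. By (T1), the inclusions of $Y_j$ extend to maps $T_j\to H\to T_j$. Their composite $u$ is the identity on $Y_j$. Dually, there is an endomorphism $u'$ of $T_j$ that factors through $H$ and such that $1-u'$ has image in $Y'_j$.

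By (7), the map $(1-u')(1-u)$ extends to an endomorphism of $T$ that kills $Y\ne0$. Since $T$ is indecomposable, this endomorphism is nilpotent. Thus $u+u'(1-u)$ is invertible, and $T_j$ is a summand of $H\oplus H$.

**Step 2: the summands of $H$.** Let $j\ge1$. Call a bounded complex of $L$-modules **clean** if it is represented by tilting modules that have no $SL(V)$-factor $\Delta_z$ with $z\le c-1-j$. Clean complexes are closed under shifts and cones.

Let $k<j$, and let $Z$ have $SL(V)$-weights at most $j-k$. Then $T_k\otimes Z$ is clean. This follows from $(*_k)$ and the Clebsch–Gordan rule, after replacing $Z$ by a tilting complex with the same bound on weights.

Let $N^-=\operatorname{Hom}(V,U)$ be the unipotent radical of $LB^-$. Let $\mathcal R$ be the degree-$j$ part of the reduced bar complex of $Y$ over the distribution algebra of $N^-$. Its term in homological degree zero is $Y_j$. All other terms are sums of modules $T_k\otimes Z$ as above. So the inclusion $Y_j\to\mathcal R$ has a clean cone.

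For an $L$-dominant weight $\lambda=(\lambda_1,\lambda_2,\kappa)$ with $|\kappa|=j$, we have
$$\operatorname{Hom}(\mathcal R,\nabla_L(\lambda)[i])=\operatorname{Ext}^i_{LB^-}(Y,\nabla_L(\lambda))=\operatorname{Ext}^i_{B^-}(Y,\lambda).$$
Suppose this group is nonzero. The weights of $\mathcal R$ show that $\kappa$ is a partition, that $\lambda_1+\lambda_2=M-j$, and that $s:=j+\lambda_2\ge0$.

If $\lambda_2\ge\kappa_1-1$, then $\lambda$ induces to $\nabla(\lambda)$ or to zero. The group then vanishes, because $Y$ has no factor of level $j$. So $\lambda_2\le j-2$. Since $M\ge3c$, we also have $\lambda_1\ge j$. Lemma 17 now gives
$$i\le j-\lceil s/2\rceil.\tag{8}$$

By (T3) and (T4), every indecomposable summand of $H$ is either clean or occurs in degree $i$ of a tilting coresolution of such a $\Delta_L(\lambda)$. For this coresolution we take the tensor product of the one in Lemma 16 with any tilting coresolution of $\Delta_U(\kappa)$.

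**Step 3: counting digits.** Suppose that $(*_j)$ fails. By Steps 1 and 2, some $\Delta_z$ with $z\le c-1-j$ occurs in degree at most $i$ of the coresolution of $\Delta_v$, where $i$ satisfies (8) and
$$v=\lambda_1-\lambda_2+1=2(n-s)-(c-1-j).$$
For $j=0$ the same holds with $s=i=0$.

Lemma 16 provides an integer $m\ge1$ with
$$n-s-(c-2-j)\le m\le n-s\qquad\text{and}\qquad\sigma_p(m)\le i+1.$$
By Lemma 9 and (8),
$$\sigma_p(n)\le\sigma_p(m)+(c-2-j)+\lceil s/2\rceil\le c-1.$$
This contradicts $c\le\sigma_p(n)$. Proposition 15 follows, and with it Theorems 7 and 2. ∎
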